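\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Limit Laws at Every Point of a Billiard Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study visits of billiard trajectories to a shrinking hole in the boundary of the table. For ergodic hyperbolic planar billiards, the normalized hitting time is asymptotically exponential at every regular position of the hole. At almost every position, the Poisson law holds if and only if the trajectories which return exactly to the center of the hole have measure zero. No Young tower and no mixing assumption is used, and the argument is not restricted to the plane. For stadia, flowers, dispersing billiards with corners, cusps or infinite horizon, and rectangles with scatterers, we prove the Poisson law at every regular boundary point.
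\end{abstract}

\tableofcontents

\section{Introduction}

Cut a small hole in the wall of a chaotic billiard table and record the times at which a trajectory reaches it. These times are expected to form a Poisson process as the hole shrinks. Bunimovich and Su \cite{BS1} proved this for \emph{almost every} position of the hole, for planar billiards which have a Chernov--Markarian--Zhang (CMZ) structure and satisfy several geometric assumptions. Their class contains slowly mixing examples such as the stadium.

Two questions remain. The first is whether the law is a consequence of hyperbolicity and ergodicity alone. The second is whether it holds at a \emph{given} position, for example at the midpoint of an arc of the stadium. To our knowledge, the second question had been answered only for Sinai billiards with finite horizon and no corners \cite{PS3,CHN}. Informally, our answers are as follows (see Theorems \ref{t1}--\ref{t3} for the precise statements).

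\medskip
\noindent\textbf{Theorem.} \emph{Hyperbolicity and ergodicity give an exponential hitting law at every regular boundary point, and the Poisson law at almost every point without loops. For all the examples treated in \cite{BS1}, the Poisson law holds at every regular boundary point.}

\medskip
The main differences from earlier work are these.
\begin{enumerate}
\item The CMZ structure, growth lemmas, mixing and the quasi-section condition are not needed. One positive measure set with a local product structure replaces them, and Pesin theory supplies such a set.
\item The cone condition of \cite{BS1} is replaced by a condition which is necessary as well as sufficient.
\item The exceptional set of positions is removed for a class of tables defined by elementary geometry. An example shows that it cannot be removed for all ergodic hyperbolic tables.
\end{enumerate}

Section \ref{s2} contains the statements. Section \ref{s3} reduces them to avoidance probabilities. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s4} and \ref{s5}. Theorem \ref{t3} is proved in Sections \ref{s6}--\ref{s8}, which do not depend on Sections \ref{s4} and \ref{s5}. Section \ref{s9} treats concrete billiards.

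\section{Definitions, main results, and ideas of the proofs}\label{s2}

\subsection{Definitions and main results}

The table $Q$ is a compact domain with connected interior in $\mathbb R^d$ or in a flat torus, $d\ge2$. Its boundary is a finite union of compact $C^3$ hypersurfaces which meet only along their edges. A boundary point is \emph{regular} if it is an interior point of one of them. We write $\M$ for the space of inward unit vectors on $\partial Q$, $f$ for the billiard map, $\mu$ for its standard invariant probability measure, and $\pi:\M\to\partial Q$ for the foot point. The measure $\omega=\pi_*\mu$ is normalized area. The conditional measure of $\mu$ on the fiber $V_q=\pi^{-1}(q)$ is the cosine law $\mu_q$. For a set $A$ of positive measure, $\mu_A$ is the normalized restriction of $\mu$.

We have $\sup_y\omega(B_h(y))\le Ch$ for all $h>0$. If $q$ is regular, then for small $r,h>0$
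\begin{equation}\label{vol}
\omega(B_{2r}(q))\le C_q\,\omega(B_r(q)),\qquad \omega\{y:|d(y,q)-r|\le h\}\le C_qh.
\end{equation}

\begin{definition}[Holes, hitting times and loops]
For a regular point $q$ put
\[
A_r=\pi^{-1}B_r(q),\qquad \tau_r(x)=\min\{n\ge1:f^nx\in A_r\},\qquad T_r=\min\{n:\mu(\tau_r>n)\le e^{-1}\}.
\]
The \emph{Poisson law holds at $q$} if the point process
\[
\mathcal N^{r,q}(J)=\#\{n\ge0: f^nx\in A_r,\ n\mu(A_r)\in J\}
\]
on $(\M,\mu)$ converges in distribution, as $r\to0$, to the Poisson process of rate one on $[0,\infty)$. The \emph{loop set} is $\cL=\{x:\pi f^nx=\pi x\text{ for some }n\ge1\}$.
\end{definition}

\begin{definition}[Product sets]
A set $\Lambda\subset\M$ with $\mu(\Lambda)>0$ is a \emph{product set} if there are measurable maps $u,s$ from $\Lambda$ to standard Borel spaces, and constants $C_0,\gamma>0$, with the following properties.
\begin{enumerate}
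\item[(P1)] Let $x,y\in\Lambda$ and $n\ge0$. If $u(x)=u(y)$, then $d(\pi f^nx,\pi f^ny)\le C_0e^{-\gamma n}$. If $s(x)=s(y)$, then $d(\pi f^{-n}x,\pi f^{-n}y)\le C_0e^{-\gamma n}$.
\item[(P2)] The joint distribution of $(u,s)$ under $\mu_\Lambda$ is absolutely continuous with respect to the product of its marginals.
\end{enumerate}
\end{definition}

One should think of $u(x)$ and $s(x)$ as labels of the local stable and unstable manifolds of $x$. No Markov property is required. Planar billiards with nonzero Lyapunov exponents have product sets (Proposition \ref{pesin}).

\begin{theorem}[Exponential law at every point]\label{t1}
Suppose that $f$ is ergodic and has a product set. For every regular $q$ and every finite union $J\subset[0,\infty)$ of bounded intervals,
\[
\lim_{r\to0}\mu\{x:f^nx\notin A_r\text{ for all integers }n\in T_rJ\}=e^{-|J|}.
\]
In particular, $\mu(\tau_r>tT_r)\to e^{-t}$ uniformly in $t\ge0$.
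\end{theorem}

\begin{theorem}[Poisson law at almost every point]\label{t2}
Under the same assumptions, for $\omega$-almost every $q$,
\[
\lim_{r\to0}\frac1{T_r\,\mu(A_r)}=1-\mu_q(\cL),
\]
and the Poisson law holds at $q$ if and only if $\mu_q(\cL)=0$.
\end{theorem}

\begin{definition}[SFC tables]
Following the terminology of \cite{BS1}, a two-dimensional table is an \emph{SFC table} if each boundary arc is flat, or dispersing with nowhere vanishing curvature, or a focusing arc of a circle whose open disk lies in the interior of $Q$. On the torus we allow only flat and dispersing arcs. Corners, cusps and infinite horizon are permitted.
\end{definition}

\begin{theorem}[Poisson law at every point]\label{t3}
Let $Q$ be an SFC table whose billiard map is ergodic. The Poisson law holds at every regular point of every curved arc. It also holds at every regular point $q$ of a flat side such that $\mu_q$-almost every trajectory eventually hits a curved arc.
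\end{theorem}

\subsection{Comparison with related work}

\begin{enumerate}
\item Theorem \ref{t2} contains the main theorem of \cite{BS1} (Proposition \ref{cmz}). Under stronger assumptions, \cite{BS2} adds a rate of convergence to that theorem. We obtain no rates.
\item P\`ene and Saussol \cite[Theorem A.1]{PS3} treat all positions in a finite horizon Sinai billiard, and in \cite{PS2} they treat a corner of a diamond. For finite horizon Sinai billiards, see also the extreme value law of Carney, Holland and Nicol \cite{CHN} and the linear response theorem of Canestrari \cite{Can}.
\item Theorem \ref{t1} is a geometric counterpart of the theorem of Abadi and Saussol \cite{AS} on unions of cylinders in $\alpha$-mixing processes, where the normalization is also left free. Zweim\"uller \cite{Z2} showed that ergodicity can replace mixing in Poisson limit theorems, given a compactness condition on images of the holes.
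\item Several tools are borrowed. Lemma \ref{inv} is the principle behind \cite{Z1}, and Lemma \ref{hsv} follows \cite{HSV}. Lemma \ref{dec} is a form of the Hopf argument, in the spirit of \cite{Cou}. The use of density points for short returns follows \cite{PS1}. The half-chord coordinates in Section \ref{s6} go back to Wojtkowski \cite{W}. Lemma \ref{tower} is modeled on the tail bound in the local ergodic theorem \cite{SC,LW}.
\end{enumerate}

\subsection{Scheme of the proofs}

\begin{enumerate}
\item The event of avoiding a small hole during a time interval is almost invariant. By ergodicity, its probability can be computed on any fixed set of positive measure.
\item On a product set, past visits depend essentially on $s$ only and future visits on $u$ only. This gives asymptotic independence, and hence Theorem \ref{t1}.
\item A typical long orbit segment passes through the product set near its middle, which decouples its two ends. This bounds short returns and gives Theorem \ref{t2}.
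\item For Theorem \ref{t3} we move the first point of a trajectory along the boundary while keeping its $n$-th collision point fixed. The resulting vector field has integrable divergence, uniformly in $n$. The divergence theorem then shows that trajectories from nearby boundary points have almost the same statistics.
\end{enumerate}

\section{Poisson limit laws: reduction to avoidance probabilities}\label{s3}

Fix a regular point $q$. For a finite set $I\subset\mathbb Z$, let $G_I$ be the indicator of the event that $f^nx\notin A_r$ for all $n\in I$. We write $\mu(G)=\int G\,d\mu$. Clearly $\|G_I-G_{I'}\|_1\le\#(I\triangle I')\,\mu(A_r)$. If $I$ is a union of at most $j$ intervals of integers, it follows that
\begin{equation}\label{ai}
\|G_I\circ f-G_I\|_1\le2j\mu(A_r).
\end{equation}

By Kallenberg's criterion \cite[Proposition 16.17]{K}, the Poisson law holds at $q$ as soon as
\begin{equation}\label{kal}
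\mu(\mathcal N^{r,q}(J)=0)\to e^{-|J|}\quad\text{for every finite union $J$ of bounded intervals.}
\end{equation}
The other condition of that criterion, $\limsup\int\mathcal N^{r,q}(K)\,d\mu\le|K|$ for compact $K$, follows from the invariance of $\mu$; see \cite[Section 3]{BS1}.

\begin{lemma}[Almost invariant functions]\label{inv}
Let $f$ be ergodic, $\psi\in L^1(\mu)$ and $\eps>0$. There is $\eta>0$ such that $|\mu(\psi G)-\mu(\psi)\mu(G)|\le\eps$ for every $G:\M\to[0,1]$ with $\|G\circ f-G\|_1\le\eta$.
\end{lemma}
\begin{proof}
We may assume that $\psi$ is bounded. Put $\psi_k=k^{-1}\sum_{i<k}\psi\circ f^{-i}$, and choose $k$ with $\|\psi_k-\mu(\psi)\|_1\le\eps/2$. Since $|\mu(\psi_kG)-\mu(\psi G)|\le k\eta\|\psi\|_\infty$, any small $\eta$ will do.
\end{proof}

This lemma also shows that our limit laws hold for every absolutely continuous initial distribution.

\begin{lemma}[Returns versus hits]\label{hsv}
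Suppose that, for each $j$, $\mu_{A_r}(G_I)-\mu(G_I)\to0$ uniformly over sets $I\subset\{1,2,\dots\}$ which are unions of at most $j$ intervals. Then the Poisson law holds at $q$.
\end{lemma}
\begin{proof}
Let $\eta_r$ be the supremum of the absolute values of these differences. If $k<\min I$, invariance gives
\[
\mu(G_{I\cup\{k\}})=\mu(G_I)-\mu(A_r)\,\mu_{A_r}(G_{I-k})=(1-\mu(A_r))\,\mu(G_I)+O(\mu(A_r)\eta_r).
\]
Adding the elements of $I$ one by one from the right, we get $|\mu(G_I)-(1-\mu(A_r))^{\#I}|\le\#I\,\mu(A_r)\eta_r$. This implies \eqref{kal}.
\end{proof}

\section{Product sets and the exponential law}\label{s4}

In this section and the next, $f$ is ergodic and $\Lambda$ is a product set. Put $\nu=\mu_\Lambda$. Let $\nu_u,\nu_s$ be the distributions of $u,s$ under $\nu$, and let $\varrho$ be the density in (P2).

\begin{lemma}[Independence of past and future]\label{dec}
For each $j$, $\mu(G_{I\cup I'})-\mu(G_I)\mu(G_{I'})\to0$ as $r\to0$, uniformly over sets $I,I'$ which are unions of at most $j$ intervals and satisfy $\max I<\min I'$.
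\end{lemma}
\begin{proof}
Let $I,I'$ depend on $r$ arbitrarily. After a translation, $I\subset(-\infty,0]$ and $I'\subset[1,\infty)$. Choose $m=m_r\to\infty$ with $m\mu(A_r)\to0$ and delete $[-m,m]$ from both sets. This changes all three integrals by $o(1)$. Put $F=G_I$ and $G=G_{I'}$.

Let $x,x'$ have distribution $\nu$, satisfy $u(x)=u(x')$, and be conditionally independent given this common value. If $G(x)\ne G(x')$, then by (P1) there is $n>m$ with $|d(\pi f^nx,q)-r|\le C_0e^{-\gamma n}$. By \eqref{vol} and invariance, this has probability $O(e^{-\gamma m})$. Therefore $\bar G(u)=\mathbb E_\nu(G\mid u)$ satisfies $\|G-\bar G(u)\|_{L^1(\nu)}\to0$. The same holds for $F$ and $\bar F(s)=\mathbb E_\nu(F\mid s)$. Hence
\[
\nu(FG)=\iint\bar F(s)\,\bar G(u)\,\varrho(u,s)\,d\nu_u\,d\nu_s+o(1).
\]
Replace $\varrho$ by a product $a(u)b(s)$ of bounded functions. By Lemma \ref{inv} and \eqref{ai}, the double integral becomes
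\[
\nu(a(u)G)\,\nu(b(s)F)=\mu(F)\mu(G)\iint a(u)b(s)\,d\nu_u\,d\nu_s+o(1).
\]
Linear combinations of such products are dense in $L^1(\nu_u\times\nu_s)$, and $0\le\bar F\bar G\le1$. Thus $\nu(FG)=\mu(F)\mu(G)+o(1)$. On the other hand, Lemma \ref{inv} applied to $FG=G_{I\cup I'}$ gives $\nu(FG)=\mu(FG)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By ergodicity $T_r<\infty$. Put $p_r(t)=\mu(\tau_r>tT_r)$. Since $\mu(\tau_r=n)\le\mu(A_r)$, we have $p_r(1)\to e^{-1}$. Lemma \ref{dec} gives $p_r(t+t')-p_r(t)p_r(t')\to0$. Hence $p_r(t)\to e^{-t}$ for rational $t>0$, and by monotonicity uniformly in $t\ge 0$. For general $J$, apply Lemma \ref{dec} to separate its intervals.
\end{proof}

\section{Short returns}\label{s5}

For $Z\subset\partial Q\times\partial Q$, let $Z^h$ be its closed $h$-neighborhood in the maximum metric. Put $h_n=C_0e^{-\gamma n/3}$.

\begin{lemma}[Decoupling the ends of an orbit segment]\label{ends}
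There are a constant $C$ and increasing sets $\Gamma_N$ with $\mu(\Gamma_N)\to1$ such that, for all $n\ge N$ and all Borel sets $Z$,
\[
\mu\{x\in\Gamma_N:(\pi x,\pi f^nx)\in Z\}\le C\,(\omega\times\omega)(Z^{h_n}).
\]
\end{lemma}
\begin{proof}
Choose $C_1$ so that $\Lambda'=\{z\in\Lambda:\varrho(u(z),s(z))\le C_1\}$ has positive measure. Fix $k\in[n/3,2n/3]$. Let $g(a,b)$ be the probability that $(\pi f^{-k}z_2,\pi f^{n-k}z_1)\in Z^{h_n}$, where $z_1$ and $z_2$ are independent and have the distribution $\nu$ conditioned on $u=a$ and on $s=b$, respectively. By (P1), $g(u(z),s(z))=1$ for almost every $z\in\Lambda$ with $(\pi f^{-k}z,\pi f^{n-k}z)\in Z$. Writing $z=f^kx$, we obtain
\[
\mu\{x\in f^{-k}\Lambda':(\pi x,\pi f^nx)\in Z\}\le C_1\iint g\,d\nu_u\,d\nu_s\le C_1\mu(\Lambda)^{-2}(\omega\times\omega)(Z^{h_n}).
\]
The last step uses $\nu\le\mu/\mu(\Lambda)$ and invariance.

Let $\Gamma_N$ consist of the points $x$ such that, for every $n\ge N$, at least $n\mu(\Lambda')/6$ integers $k\in[n/3,2n/3]$ satisfy $f^kx\in\Lambda'$. Birkhoff's theorem gives $\mu(\Gamma_N)\to1$. Sum the last estimate over $k$ and divide by $n\mu(\Lambda')/6$.
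\end{proof}

By the Lebesgue differentiation theorem on $\partial Q$, each measurable $E\subset\M$ satisfies $\mu_{A_r}(E)\to\mu_q(E)$ for almost every $q$. We use this for countably many sets.

\begin{lemma}[Short returns come from loops]\label{short}
For almost every $q$ there is $C_q'$ such that, for all $\eps>0$,
\[
\limsup_{r\to0}\mu_{A_r}\big(\tau_r\le\eps/\mu(A_r)\big)\le\mu_q(\cL)+C_q'\eps.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{ends} to $Z=\{(y,y'):d(y,y')\le n^{-2}\}$. The bound is $O(n^{-2}+h_n)$, which is summable. By the Borel--Cantelli lemma, almost every $x$ satisfies $d(\pi x,\pi f^nx)>n^{-2}$ for all large $n$. Consequently the sets
\[
E_N=\{x\in\Gamma_N:d(\pi x,\pi f^nx)>1/(Nn^2)\text{ for all }n\ge1\}
\]
increase to $\M\setminus\cL$, up to a null set.

A point of $E_N\cap A_r$ can return to $A_r$ only at times $n>(2Nr)^{-1/2}$. For small $r$, all such $n$ satisfy $n\ge N$ and $h_n<r$. Lemma \ref{ends} with $Z=B_r(q)\times B_r(q)$ and \eqref{vol} then give
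\[
\mu(E_N\cap A_r\cap f^{-n}A_r)\le C\mu(A_{2r})^2\le C_q'\mu(A_r)^2,
\]
with $C_q'$ independent of $N$. Summing over $n\le\eps/\mu(A_r)$ bounds the limsup by $1-\mu_q(E_N)+C_q'\eps$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\theta_r=1/(T_r\mu(A_r))$. Invariance gives $\mu(\tau_r=k)=\mu(A_r)\,\mu_{A_r}(\tau_r\ge k)$. Sum this over $k\le\eps/\mu(A_r)$ and use Theorem \ref{t1}. For every regular $q$ and all fixed $\eps$ and $n_0$, we get
\begin{equation}\label{sand}
\eps\,\mu_{A_r}\big(\tau_r>\eps/\mu(A_r)\big)-o(1)\le1-e^{-\eps\theta_r}\le\eps\,\mu_{A_r}(\tau_r>n_0)+o(1).
\end{equation}
Let $\cL_{n_0}$ be the set of points with a loop of at most $n_0$ steps. Then $\tau_r\le n_0$ on $\cL_{n_0}\cap A_r$. So for almost every $q$, the right side of \eqref{sand} is at most $\eps(1-\mu_q(\cL_{n_0}))+o(1)$. By Lemma \ref{short}, the left side is at least $\eps(1-\mu_q(\cL)-C_q'\eps)-o(1)$. Letting $r\to0$, then $n_0\to\infty$, then $\eps\to0$, we find $\theta_r\to\theta:=1-\mu_q(\cL)$.

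If $\theta=1$, Theorem \ref{t1} gives \eqref{kal}. If $\theta<1$, then $\mu(\tau_r>1/\mu(A_r))\to e^{-\theta}\ne e^{-1}$, and the Poisson law fails.
\end{proof}

\section{Variations of trajectories in SFC tables}\label{s6}

In Sections \ref{s6}--\ref{s8}, $Q$ and $q$ satisfy the assumptions of Theorem \ref{t3}. Constants $C$ depend only on the table.

If $Q$ lies on the torus, we cut it along the sides of a fundamental parallelogram which avoid $q$ and are transversal to $\partial Q$. The cuts are treated as additional flat walls, which the particle crosses instead of being reflected. Until the proof of Theorem \ref{t3} in Section \ref{s8}, $f$ and $\mu$ refer to this extended system. It is a tower over the original one, and hence ergodic.

Endpoints of arcs are called \emph{vertices}. Write $x_k=f^kx=(q_k,\phi_k)$, $c_k=\cos\phi_k$ and $p=\sin\phi$, so that $\mu$ is proportional to $dq\,dp$. The segment from $q_k$ to $q_{k+1}$ is \emph{link} $k$, and its length is $\lambda_k$. A point $x$ is \emph{$n$-regular} if its first $n$ links contain no vertex and no tangency. Then $f^n$ is $C^2$ near $x$.

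Let $K_k$ be the curvature at $q_k$, positive on dispersing arcs. Put $l_k=c_k/|K_k|$ on focusing arcs and $l_k=0$ elsewhere, and define
\[
R_k=2|K_k|/c_k,\qquad t_k=\lambda_k-l_k-l_{k+1}.
\]
On a focusing arc, $2l_k$ is the length of the chord cut from the link by the disk. The SFC condition therefore gives
\begin{equation}\label{sfc}
\lambda_k\ge2l_k,\qquad\lambda_k\ge2l_{k+1},\qquad t_k\ge0.
\end{equation}

\subsection{Half-chord coordinates}

A tangent vector $(dq,d\phi)$ at a collision has transversal displacement $\xi=c\,dq$. Its angular displacements after and before the collision are $\eta^\pm=d\phi\pm K\,dq$. At distance $t$ along the outgoing link the displacement is $\xi+t\eta^+$, and $(\xi,\eta^-)$ at the next collision equals $\pm(\xi+\lambda\eta^+,\eta^+)$; see \cite[Chapters 2 and 3]{CM}. Put
\[
X^\pm=\xi\pm l\eta^\pm,\qquad Y^\pm=\eta^\pm.
\]
On a focusing arc, $X^+=l\,d\phi=-X^-$ and $Y^+=-(Y^-+RX^-)$. On the other arcs, $X^+=X^-$ and $Y^+=Y^-+RX^-$. Thus, up to an overall sign, collision $k$ acts on $(X,Y)$ by $\mathsf L(R_k)$ and link $k$ acts by $\mathsf T(t_k)$, where
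\[
\mathsf L(R)=\begin{pmatrix}1&0\\R&1\end{pmatrix},\qquad\mathsf T(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
\]
All these matrices have nonnegative entries.

Call a vector \emph{stable} if $X^-Y^-\le0$, and give it the norm $N=|X^-|+|Y^-|$. If $Df^kw$ is stable, then so are $w,\dots,Df^{k-1}w$. Moreover, the pair $(|X^-|,|Y^-|)$ of $w$ is obtained from that of $Df^kw$ by the matrix $\mathsf L(R_0)\mathsf T(t_0)\cdots\mathsf L(R_{k-1})\mathsf T(t_{k-1})$. Let $1/\kappa_k(x)$ be the smaller column sum of this matrix. Then $N(Df^kw)\le\kappa_k(x)N(w)$, and
\begin{equation}\label{kap}
\kappa_{k+j}(x)\le\kappa_k(x)\,\kappa_j(f^kx),\qquad \kappa_k\le\Big(1+\min\Big\{\sum_{i<k}R_i,\sum_{i<k}t_i\Big\}\Big)^{-1}.
\end{equation}

\begin{lemma}[Rays from one point]\label{rays}
At every $n$-regular point, $\partial q_n/\partial\phi_0\ne0$. Given a finite set $F\subset\partial Q$, all but countably many $x\in V_q$ are $n$-regular and satisfy $q_n\notin F$ for every $n\ge1$.
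\end{lemma}
\begin{proof}
The vector $\partial/\partial\phi_0$ has $(X^+,Y^+)=(l_0,1)$. So on every link, up to sign, $X^+\ge0$ and $Y^+\ge1$. Its displacement at distance $t$ from $q_k$ is $X^++(t-l_k)Y^+$. Any boundary point on the ray at positive distance has $t\ge2l_k$, so the displacement does not vanish there. This proves the first claim.

Suppose that $k$-regular directions $\phi^{(j)}\ne\phi$ converge to a $k$-regular direction $\phi$. Suppose also that link $k$ of each of them ends at a fixed boundary point $z$, or touches a fixed dispersing arc at points $z_j\to z$. In the second case, the distance from $z$ to the tangent line at $z_j$ is $O(|\phi^{(j)}-\phi|^2)$. In both cases the displacement for the direction $\phi$ vanishes at $z$, which is impossible. Hence the directions which first fail on link $k$ have no accumulation point among the $k$-regular directions, and they form a countable set.
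\end{proof}

\subsection{Distortion}

By Lemma \ref{rays}, $(q_0,q_n)$ are local coordinates near every $n$-regular point. Let $v=v_n$ be the $C^1$ vector field $\partial/\partial q_0$ in these coordinates, so $dq_0(v)=1$ and $dq_n(v)=0$. At time $n$ it has $X^-=-l_nY^-$, so it is stable. Put $N_k=N(Df^kv)$ for $0\le k\le n$.

\begin{lemma}[Divergence]\label{div}
We have $N_k\le C(1+1/\lambda_0)\kappa_k$. The divergence of $v$ with respect to $dq\,dp$ satisfies
\[
|\dv v|\le\frac2{\lambda_0}+C\sum_{k=0}^n\frac{N_k}{c_k}.
\]
\end{lemma}
\begin{proof}
For the images of $v$, let $X_k=|X^\pm|$ at collision $k$ and $Z_k=|Y|$ on link $k$. Here $Z_{-1}=|Y^-|$ at time $0$. Thus $N_k=X_k+Z_{k-1}$, and $Z_{k-1}=Z_k+R_kX_k$ for $k<n$. Since $d\phi=(\eta^++\eta^-)/2$ and $K\,dq=(\eta^+-\eta^-)/2$,
\begin{equation}\label{dq}
|d\phi_k|\le N_k,\qquad|K_k\,dq_k|\le N_k.
\end{equation}
At time $0$ we have $c_0=|\xi_0|=X_0+l_0Z_0$ and $X_0\ge t_0Z_0$. By \eqref{sfc}, $l_0+t_0\ge\lambda_0/2$. Hence $X_0\le c_0$, $Z_0\le2/\lambda_0$ and $R_0X_0\le2|K_0|$, which proves the first claim.

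Put $\tilde t_k=t_k$, except that $l_0$ is added back on the first link and $l_n$ on the last. Let $J$ be the upper right entry of
\[
\mathsf T(\tilde t_{n-1})\mathsf L(R_{n-1})\cdots\mathsf L(R_1)\mathsf T(\tilde t_0).
\]
Then $c_n|\partial q_n/\partial\phi_0|=J$, so $dq_0\,dp_0=(c_0c_n/J)\,dq_0\,dq_n$. Therefore $\dv v=v(\log(c_0c_n/J))$. By \eqref{dq}, the factors $c_0$ and $c_n$ contribute at most $N_0/c_0+N_n/c_n$. It remains to estimate $v(\log J)$.

Apply the successive matrices of the product to $(0,1)$. Let $P_k\ge0$ be the first coordinate at collision $k$, and $P_k'\ge0$ the second coordinate on link $k$. For $n=1$ we have $J=\lambda_0$, and the bound is immediate. For $n\ge2$, the Wronskian
\[
W=P_kZ_k+P_k'X_k=P_kZ_{k-1}+P_{k-1}'X_k>0\qquad(1\le k<n)
\]
does not depend on $k$. The first row of the product of the later matrices annihilates the corresponding image of $v$, so it is proportional to $(Z,X)$. Differentiating one factor at a time gives
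\[
d\log J=\sum_{k=0}^{n-1}H_k\,d\tilde t_k+\sum_{k=1}^{n-1}\frac{P_kX_k}W\,dR_k,\qquad H_k=\frac{P_k'Z_k}W.
\]
The relation $P_k'=P_{k-1}'+R_kP_k$ gives $H_k-H_{k-1}=R_k(P_kZ_{k-1}-P_k'X_k)/W$. Each of the four terms in the expressions for $W$ lies in $[0,W]$. Hence, for $1\le k<n$,
\begin{equation}\label{H}
|H_k-H_{k-1}|\le R_k,\qquad X_k(H_{k-1}+H_k)\le2N_k,\qquad R_kP_kX_k\le W.
\end{equation}
We now collect the terms caused by the variation of collision $k$, for $1\le k<n$. There are three.
\begin{enumerate}
\item Moving $q_k$ changes the lengths of the two adjacent links by opposite amounts $\pm\sin\phi_k\,dq_k$. This contributes at most $|dq_k|\,|H_k-H_{k-1}|\le R_k|dq_k|\le2N_k/c_k$.
\item On a focusing arc the radius is constant, so $|dl_k|\le|d\phi_k|/|K_k|=X_k/c_k$. This contributes at most $|dl_k|(H_{k-1}+H_k)\le2N_k/c_k$.
\item On a curved arc, the variation of $R_k$ contributes at most $|d\log R_k|\le C|dq_k|+|d\phi_k|/c_k\le CN_k/c_k$. On a flat arc it contributes nothing.
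\end{enumerate}
Collision $n$ does not contribute, because $dq_n=0$. Collision $0$ contributes at most $H_0$. Since $P_0'=1$ and $W\ge P_1Z_0=\tilde t_0Z_0$, we have $H_0\le1/\tilde t_0\le2/\lambda_0$.
\end{proof}

\section{Comparison of nearby fibers}\label{s7}

Choose at most four \emph{cut points} on $\partial Q$. Together with the vertices, they divide $\partial Q$ into arcs. The \emph{$n$-itinerary} of $x$ lists the arcs which contain $q_1,\dots,q_n$.

Parametrize oriented lines by their direction and their signed distance to the origin. Let $\Sigma$ be the set of lines which pass through a vertex or a cut point, or are tangent to a curved arc. It is a union of a bounded number of curves of bounded length. Let $D(x)$ be the distance to $\Sigma$ from the line carrying the link of $x$. The map sending $x$ to this line takes $dq\,dp$ to area and is boundedly many-to-one. Hence $\mu(D<\sigma)\le C\sigma$, and the functions
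\begin{equation}\label{Phi}
\Phi_\sigma=\frac1{\cos\phi}+\frac1\sigma\one_{\{D<2\sigma\}}\qquad\text{satisfy}\qquad\mu(\Phi_\sigma)\le C,
\end{equation}
uniformly in $\sigma$ and in the cut points.

A \emph{box} is a set $U=\Omega\times\Theta$, where $\Omega$ is a short boundary arc around $q$ and $\Theta$ is an open set of angles. It is \emph{$m$-clean} if every point of $\overline U$ is $m$-regular and none of its $q_1,\dots,q_m$ is a cut point.

\begin{lemma}[Comparison]\label{cmp}
Let $U$ be $m$-clean, with $1+1/\lambda_0\le b$ on $U$. Let $\chi\in C_c^\infty(\Theta)$ take values in $[0,1]$. Let $n\ge m$, and let $G$ be a function of the $n$-itinerary with values in $[0,1]$. Then for almost all $q',q''\in\Omega$,
\[
\Big|\int_{V_{q'}}\chi G\,dp-\int_{V_{q''}}\chi G\,dp\Big|\le C'|\Omega|+Cb\,\liminf_{\sigma\to0}\sum_{k=m}^n\int_U\kappa_k\,\Phi_\sigma\circ f^k\,d\mu.
\]
The constant $C'$ does not depend on $n$, $G$ or the cut points, and it does not increase when $\Omega$ is shrunk.
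\end{lemma}
\begin{proof}
Let $\psi_\sigma$ be $0$ on $[0,\sigma]$, $1$ on $[2\sigma,\infty)$, and linear in between. Put
\[
h=\chi G\prod_{k=m}^{n-1}\psi_\sigma(D(x_k)),
\]
and $h=0$ where this is undefined. The map $f$ is continuous on the compact set $\{D\ge\sigma\}$. By induction, the set of $x\in\overline U$ with $D(x_k)\ge\sigma$ for $m\le k<n$ is compact. Its points are $n$-regular, and their $n$-itinerary is locally constant. So $hv$ is a Lipschitz vector field on the strip over $\Omega$, and it vanishes near the top and the bottom of the strip. Its $q$-component is $h$. The divergence theorem gives
\[
\Big|\int_{V_{q'}}h\,dp-\int_{V_{q''}}h\,dp\Big|\le\int_U\big(|v(h)|+h|\dv v|\big)\,dq\,dp.
\]
Along $v$, the line of link $k$ moves with speed at most $C(|\xi_k|+|\eta_k^+|)\le CN_k$. The derivative of the $k$-th cutoff factor is therefore at most $CN_k\sigma^{-1}\one_{\{D(x_k)<2\sigma\}}$. The derivative $v(\chi)$ is bounded on $\overline U$ independently of $n$, and so are the term $2/\lambda_0$ and the terms with $k<m$ in Lemma \ref{div}. Hence the integrand is at most
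\[
C'+Cb\sum_{k=m}^n\kappa_k\,\Phi_\sigma\circ f^k.
\]
Finally, $D>0$ almost everywhere, so $h\to\chi G$ almost everywhere on almost every fiber as $\sigma\to0$.
\end{proof}

\begin{lemma}[Summation over returns]\label{tower}
Suppose that $\kappa_m\le\beta<1$ on $U$, and that $U\cap f^{-k}U=\emptyset$ for $1\le k\le m$. Then for every $\Phi\ge0$,
\[
\sum_{k\ge m}\int_U\kappa_k\,\Phi\circ f^k\,d\mu\le\frac\beta{1-\beta}\,\mu(\Phi).
\]
\end{lemma}
\begin{proof}
Let $0=n_0<n_1<\cdots$ be the successive return times of $x\in U$. Their gaps exceed $m$. By \eqref{kap}, $\kappa_k(x)\le\beta^{j+1}$ for $n_j+m\le k<n_{j+1}+m$. The first return map preserves $\mu|_U$, and the levels of the first return tower are disjoint. Thus
\[
\int_U\sum_{k=n_j+m}^{n_{j+1}+m-1}\Phi\circ f^k\,d\mu=\int_U\sum_{k=0}^{n_1-1}(\Phi\circ f^m)\circ f^k\,d\mu\le\mu(\Phi).
\]
Now sum over $j$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{t3}}\label{s8}

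We apply Lemma \ref{cmp} twice. The first application shows that the particular fiber $V_q$ is typical.

\begin{lemma}[Contraction along the fiber]\label{ans}
For $\mu_q$-almost every $x$, $\kappa_k(x)\to0$.
\end{lemma}
\begin{proof}
We divide the proof into three steps.

\emph{Step 1: for almost every $x\in V_q$, some $\kappa_k(x)$ is less than $1$.} By assumption, $R_k>0$ for some $k\ge0$. In view of \eqref{kap}, it remains to find $k$ with $t_k>0$. Suppose that all $t_k$ vanish. Then $\lambda_k=2l_k=2l_{k+1}$ by \eqref{sfc}. So $q_0$ lies on a focusing circle, and $q_1$ lies on the same circle. The boundary is tangent to this circle at $q_1$, because it does not enter the disk, and $l_1=l_0$ forces the radii to agree. By induction, the trajectory is an orbit of the billiard in that circle. For all but countably many directions its collision points are dense in the circle. Then $Q$ is a disk, which contradicts ergodicity.

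\emph{Step 2: an event described by itineraries.} Take a regular link with $t>0$. Since $t$ depends continuously on the endpoints, there are small arcs around them such that every link from the first arc to the second has $t\ge t_*>0$. Call these links \emph{special}, and take the endpoints of the two arcs as cut points. Let $E_{n,j}$ be the event that the $n$-itinerary shows fewer than $j$ curved collisions or fewer than $j$ special links. By ergodicity, $\mu(E_{n,j})\to0$ as $n\to\infty$. Put $E_j=\bigcap_nE_{n,j}$. By \eqref{kap}, $\kappa_k\to0$ outside $\bigcup_jE_j$. So it suffices to prove that $\mu_q(E_j)=0$.

\emph{Step 3: transfer to $V_q$.} By Step 1 and Lemma \ref{rays} with $F=\{q\}$, almost every point of $V_q$ lies in a box $U_0=\Omega_0\times\Theta_0$ which satisfies the assumptions of Lemma \ref{tower} for some $m_0$, and on which $1+1/\lambda_0$ is bounded by some $b$. Countably many such boxes suffice, so we fix one. By Lemma \ref{tower}, \eqref{Phi} and a diagonal argument, there is a sequence $\sigma_i\to0$ along which all the limits
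\[
a_k=\lim_{i\to\infty}\int_{U_0}\kappa_k\,\Phi_{\sigma_i}\circ f^k\,d\mu\qquad(k\ge m_0)
\]
exist. By Fatou's lemma, $\sum a_k<\infty$.

Given $\eps>0$, choose $m\ge m_0$ with $Cb\sum_{k\ge m}a_k<\eps$. By Lemma \ref{rays}, there are an $m$-clean box $U=\Omega\times\Theta\subset U_0$ and a function $\chi$ as in Lemma \ref{cmp} with $\int_{\Theta_0}(1-\chi)\,dp<\eps$. Shrink $\Omega$ until $C'|\Omega|<\eps$. Apply Lemma \ref{cmp} to $G=\one_{E_{n,j}}$ and average over $q''$. For all $n\ge m$ and almost all $q'\in\Omega$,
\[
\int_{V_{q'}}\chi\one_{E_{n,j}}\,dp\le2\eps+C\mu(E_{n,j})/|\Omega|.
\]
The $n$-itinerary is locally constant near almost every point of $V_q$. By dominated convergence, the inequality also holds for $q'=q$. Letting $n\to\infty$ shows that $E_j\cap(\{q\}\times\Theta_0)$ has $dp$-measure at most $3\eps$. Since $\eps$ is arbitrary, this measure is zero.
\end{proof}

The second application uses the endpoints of the hole as cut points. It is essential that the estimate is uniform in $r$.

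\begin{lemma}[From a small hole to a fixed arc]\label{tv}
For each $\eps>0$ there is $\delta>0$ with the following property. For all $r<\delta$ and every event $E$ determined by the itinerary, with the endpoints of $B_r(q)\cap\partial Q$ as cut points,
\[
|\mu_{A_r}(E)-\mu_{A_\delta}(E)|\le C\eps.
\]
\end{lemma}
\begin{proof}
Choose $b$ such that the $1$-regular directions with $1+1/\lambda_0<b$ have $\mu_q$-measure greater than $1-\eps$. Next choose $\beta\in(0,1)$ with $b\beta/(1-\beta)<\eps$. By Lemmas \ref{rays} and \ref{ans}, there is $m$ such that the following open set of directions has $\mu_q$-measure greater than $1-2\eps$: the $m$-regular directions with
\[
1+1/\lambda_0<b,\qquad\kappa_m<\beta,\qquad q_1,\dots,q_m\ne q.
\]
Choose $\Theta$ relatively compact in this set and $\chi\in C_c^\infty(\Theta)$ with $0\le\chi\le1$ and $\mu_q(\chi)>1-3\eps$.

Put $\Omega=B_\delta(q)\cap\partial Q$ and $U=\Omega\times\Theta$. If $\delta$ is small, then all points of $\overline U$ are $m$-regular and satisfy $1+1/\lambda_0<b$, $\kappa_m<\beta$ and $q_1,\dots,q_m\notin\overline\Omega$. We may also assume that $C'|\Omega|<\eps$. For every $r<\delta$, the box $U$ is then $m$-clean and satisfies the assumptions of Lemma \ref{tower}.

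Let $E$ depend on a finite itinerary. Lemmas \ref{cmp} and \ref{tower}, together with \eqref{Phi}, give $|\mu_{q'}(E)-\mu_{q''}(E)|\le C\eps$ for almost all $q',q''\in\Omega$. Average over $q'\in B_r(q)$ and $q''\in B_\delta(q)$. The bound does not depend on the length of the itinerary, so it extends by approximation to events determined by the infinite itinerary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We return to the original billiard map. For $I\subset\{1,2,\dots\}$, the function $G_I$ is determined by the itinerary. This is also true on the torus, since the itinerary records which walls are cuts. By Lemma \ref{tv}, $|\mu_{A_r}(G_I)-\mu_{A_\delta}(G_I)|\le C\eps$ for all $r<\delta$.

Keep $\delta$ fixed and apply Lemma \ref{inv} with $\psi=\one_{A_\delta}/\mu(A_\delta)$. By \eqref{ai}, $\mu_{A_\delta}(G_I)-\mu(G_I)\to0$ as $r\to0$, uniformly over unions $I$ of at most $j$ intervals. Since $\eps$ is arbitrary, Lemma \ref{hsv} applies.
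\end{proof}

\section{Applications}\label{s9}

\subsection{Existence of product sets}

We use the following part of Pesin theory, due to Katok and Strelcyn \cite{KS} for billiards. Let $Q\subset\mathbb R^2$ be bounded by finitely many $C^3$ arcs, each flat or with nowhere vanishing curvature. If the Lyapunov exponents are nonzero almost everywhere, then:
\begin{itemize}
\item[(KS)] There is a compact set of positive measure whose points have transversal local stable and unstable manifolds of uniform size. They vary continuously in the $C^1$ topology and contract at a uniform exponential rate under $f$ and $f^{-1}$, respectively. The conditional measures of $\mu$ on these unstable manifolds, and the stable holonomies, are absolutely continuous.
\end{itemize}

\begin{proposition}\label{pesin}
In any dimension, \textup{(KS)} implies the existence of a product set. In particular, Theorems \ref{t1} and \ref{t2} hold for every ergodic planar billiard of the above kind with nonzero exponents.
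\end{proposition}
\begin{proof}
Let $\Lambda$ be the part of the compact set which lies in a small ball around a density point $x_*$. Put $u(x)=W^s_{\rm loc}(x)\cap W^u_{\rm loc}(x_*)$ and $s(x)=W^u_{\rm loc}(x)\cap W^s_{\rm loc}(x_*)$. Uniform contraction gives (P1). Given $s$, the conditional measure is absolutely continuous on an unstable manifold, and $u$ is the stable holonomy. So the distribution of $(u,s)$ is absolutely continuous with respect to $\mathrm{Leb}\times\nu_s$. A distribution which is absolutely continuous with respect to a product measure is absolutely continuous with respect to the product of its own marginals. This gives (P2).
\end{proof}

This covers the ergodic tables with noncircular focusing arcs studied in \cite{DM}. Property (KS) is also the starting point of the ergodic theory of multidimensional semi-dispersing billiards \cite{SC,BCST}. In those billiards a front issued from a point stays dispersing, so $\pi f^n|_{V_q}$ is a local diffeomorphism wherever it is smooth. Hence $\mu(\cL)=0$. \emph{Thus every ergodic semi-dispersing billiard satisfying \textup{(KS)}, in any dimension, obeys the Poisson law at almost every boundary point.}

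\begin{proposition}\label{cmz}
Under the assumptions of the main theorem of \cite{BS1}, $f$ is ergodic, has a product set, and $\mu(\cL)=0$.
\end{proposition}
\begin{proof}
Ergodicity is part of the CMZ structure. By \cite[Section 5.1]{BS1}, the first return map to the reference set has a hyperbolic product set $\Lambda_0$. It carries a measure $\mu_0\ll\mu$ with absolutely continuous unstable conditionals and stable holonomies. Let $u$ and $s$ label its stable and unstable disks. By Birkhoff's theorem, there are $a,a'>0$ and a set $\Lambda\subset\Lambda_0$ of positive measure on which $d\mu_0/d\mu>0$, and whose points visit the reference set at least $an-a'$ times in $n$ steps, both forward and backward. Exponential contraction for the return map and the H\"older assumption of \cite{BS1} give (P1). Property (P2) follows as in Proposition \ref{pesin}.

The cone assumption of \cite{BS1} says that, for almost every $q$, the vectors tangent to $V_q$ lie outside the open unstable cone and their images lie inside it. So $\partial q_n/\partial\phi_0\ne0$, and the loops in $V_q$ are countable.
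\end{proof}

\begin{remark}[Balls in the phase space]
Sections \ref{s3}--\ref{s5} use $\pi$ only through (P1), the volume estimates and the differentiation theorem. They therefore apply when $\pi$ is the identity and $f$ is an ergodic volume preserving $C^2$ diffeomorphism of a compact manifold with nonzero exponents. Here (KS) is Pesin's theorem, and $\cL$ is the null set of periodic points. So hitting times to balls are asymptotically exponential at every center, and the Poisson law holds at almost every center. The results of \cite{CC,PS1} for nonuniformly hyperbolic systems assume a Young tower with a quantitative tail.
\end{remark}

\subsection{Dispersing billiards, stadia, flowers and semi-dispersing billiards}

\begin{corollary}
The Poisson law holds at every regular boundary point for all the examples in \cite[Section 9]{BS1}: Sinai billiards with finite or infinite horizon, diamonds, stadia and squashes, flowers, and rectangles with dispersing scatterers. It also holds at every regular boundary point of planar dispersing billiards with cusps.
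\end{corollary}
\begin{proof}
These are SFC tables. They are ergodic; see \cite{CM,BS1}, and \cite{Reh} for cusps. It remains to check the condition on flat sides in Theorem \ref{t3}. In a stadium or a squash, a trajectory can bounce forever between the two flat sides only if they are parallel and it is perpendicular to them. In a rectangle, almost every ray which meets only the flat sides would unfold to a dense ray on a torus, so it must meet a scatterer. The other tables have no flat sides.
\end{proof}

\subsection{A point where the Poisson law fails}

Cut a stadium along its long axis, and let $Q$ be the upper half. Its billiard flow is a factor of that of the stadium, so it is ergodic and hyperbolic. Let $q$ be the center of one of the two quarter circles. This is a regular point of the bottom side.

Every ray from $q$ toward that quarter circle comes straight back to $q$. On a compact interval of these directions, $\pi f^2$ is smooth near $V_q$ and equals $q$ on $V_q$. Hence $d(\pi f^2x,q)\le C\,d(\pi x,q)$ there, and so $\liminf_{r\to0}\mu_{A_r}(\tau_r\le2)>0$. By \eqref{sand}, $\limsup_{r\to0}\theta_r<1$, and the Poisson law fails at $q$.

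Therefore ``almost every'' cannot be replaced by ``every'' for the Poisson law in general ergodic hyperbolic billiards, and $T_r$ cannot be replaced by $1/\mu(A_r)$ in Theorem \ref{t1}. This table violates the SFC condition only because the bottom side passes through the disks.

\begin{remark}
For noncircular focusing arcs, and in dimension $d\ge3$, we have not identified the null set of points at which the conclusion of Theorem \ref{t2} may fail. At those points only Theorem \ref{t1} is proved. We also do not know whether the condition on flat sides in Theorem \ref{t3} follows from ergodicity.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AS} M. Abadi, B. Saussol, Hitting and returning into rare events for all alpha-mixing processes, \emph{Stochastic Process. Appl.} 121 (2011), 314--323.
\bibitem{BCST} P. B\'alint, N. Chernov, D. Sz\'asz, I. P. T\'oth, Multi-dimensional semi-dispersing billiards: singularities and the fundamental theorem, \emph{Ann. Henri Poincar\'e} 3 (2002).
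\bibitem{BS1} L. A. Bunimovich, Y. Su, Back to boundaries in billiards, arXiv:2203.00785.
\bibitem{BS2} L. A. Bunimovich, Y. Su, Maximal large deviations and slow recurrences in weakly chaotic systems, arXiv:2208.03603.
\bibitem{Can} G. Canestrari, Linear response for Sinai billiards with small holes, arXiv:2604.19671.
\bibitem{CHN} M. Carney, M. Holland, M. Nicol, Extremes and extremal indices for level set observables on hyperbolic systems, arXiv:1909.04748.
\bibitem{CC} J.-R. Chazottes, P. Collet, Poisson approximation for the number of visits to balls in nonuniformly hyperbolic dynamical systems, \emph{Ergodic Theory Dynam. Systems} 33 (2013), 49--80.
\bibitem{CM} N. Chernov, R. Markarian, \emph{Chaotic Billiards}, Amer. Math. Soc., 2006.
\bibitem{Cou} Y. Coud\`ene, On invariant distributions and mixing, \emph{Ergodic Theory Dynam. Systems} 27 (2007).
\bibitem{DM} G. Del Magno, R. Markarian, On the Bernoulli property of planar hyperbolic billiards, \emph{Comm. Math. Phys.} 350 (2017).
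\bibitem{HSV} M. Hirata, B. Saussol, S. Vaienti, Statistics of return times: a general framework and new applications, \emph{Comm. Math. Phys.} 206 (1999).
\bibitem{K} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.
\bibitem{KS} A. Katok, J.-M. Strelcyn, with F. Ledrappier and F. Przytycki, \emph{Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities}, Lecture Notes in Math. 1222, Springer, 1986.
\bibitem{LW} C. Liverani, M. Wojtkowski, Ergodicity in Hamiltonian systems, \emph{Dynamics Reported} 4 (1995).
\bibitem{PS1} F. P\`ene, B. Saussol, Poisson law for some nonuniformly hyperbolic dynamical systems with polynomial rate of mixing, arXiv:1401.3599.
\bibitem{PS2} F. P\`ene, B. Saussol, Spatio-temporal Poisson processes for visits to small sets, arXiv:1803.06865.
\bibitem{PS3} F. P\`ene, B. Saussol, Application of the convergence of the spatio-temporal processes for visits to small sets, arXiv:2007.16067.
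\bibitem{Reh} J. \v{R}eh\'a\v{c}ek, On the ergodicity of dispersing billiards, \emph{Random Comput. Dynam.} 3 (1995).
\bibitem{SC} Ya. G. Sinai, N. Chernov, Ergodic properties of certain systems of two-dimensional discs and three-dimensional balls, \emph{Russian Math. Surveys} 42 (1987).
\bibitem{W} M. Wojtkowski, Principles for the design of billiards with nonvanishing Lyapunov exponents, \emph{Comm. Math. Phys.} 105 (1986).
\bibitem{Z1} R. Zweim\"uller, Mixing limit theorems for ergodic transformations, \emph{J. Theoret. Probab.} 20 (2007).
\bibitem{Z2} R. Zweim\"uller, Hitting times and positions in rare events, arXiv:1810.10381.
\end{thebibliography}

\end{document}
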